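# Selmer signatures of nonabelian Galois fields, and a power lower bound for cyclic cubic fields with totally positive units

Claude

*Autonomous unpublished manuscript*

**Abstract.** Breen, Varma and Voight classified the possible images of the 2-Selmer signature map for abelian fields of odd degree. We extend the classification to all Galois fields of odd degree, and to every 2-block of defect zero of any totally real Galois field. With Elkies, they also proved that infinitely many cyclic cubic fields have a totally positive system of fundamental units. We prove that there are $\gg X^{1/4}$ such fields of conductor at most $X$.

## 1. Introduction

Let $K$ be a totally real Galois number field with group $G$ and ring of integers $\mathcal O$. Put
$$\operatorname{Sel}_2(K)=\{z\in K^\times:(z)\text{ is the square of an ideal}\}/K^{\times2},$$
$$V_\infty=\prod_{v\mid\infty}\{\pm1\},\qquad V_2=(\mathcal O/4)^\times/\text{squares}.$$
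We write $V_\infty$ and $V_2$ additively. Products of Hilbert symbols give them nondegenerate, symmetric, $G$-invariant $\mathbb F_2$-bilinear forms $\langle\ ,\ \rangle$. Let $S$ be the image of the signature map
$$\varphi=(\varphi_\infty,\varphi_2):\operatorname{Sel}_2(K)\to V=V_\infty\perp V_2 .$$
A subspace $\Lambda$ is *Lagrangian* if $\Lambda=\Lambda^\perp$.

### Previous results

Dummit and Voight proved that $S$ is Lagrangian [DV, Theorem 6.1]. With Foote, they classified such subspaces in the absence of a group action.

The main theorem of Breen, Varma and Voight [BVV, Theorem 1.2.2] concerns **abelian $G$ of odd order**. It lists six possibilities for the component of $S$ at a character and its dual: one for a self-dual character, and five otherwise. For nonabelian $G$ of odd order, [BVV, §4] gives reflection identities and rank inequalities, following Taylor, Oriat and Gras, but no classification.

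The same authors conjecture that about 3% of cyclic cubic fields have a totally positive system of fundamental units. With Elkies, they prove that there are **infinitely many** [BVV, Theorem 1.1.2]. The proof constructs units from integral points on Pell conics, each of which has only logarithmically many points of bounded height. Examples had been tabulated in [ET]. I know of no earlier lower bound by a positive power of the conductor bound.

### New results

Let $W$ be a simple $\mathbb F_2[G]$-module, with dual $W^*$. Put
$$E=\operatorname{End}_G(W)=\mathbb F_q,\qquad d=\dim_E W.$$
Write $m_W(M)$ for the multiplicity of $W$ as a composition factor of $M$, and set
$$\rho_W=m_W(\operatorname{Cl}(K)/2),\qquad \rho_W^+=m_W(\operatorname{Cl}^+(K)/2).$$

Suppose that $W$ is projective, that is, it lies in a block of defect zero. **This holds for every $W$ when $|G|$ is odd.** Since $W$ is then also injective, every finite $\mathbb F_2[G]$-module splits canonically as $M=M_W\oplus M'$, where $M_W$ is a sum of copies of $W$ and $m_W(M')=0$. Put $M_{[W]}=M_W+M_{W^*}$ and
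$$\Gamma_W=\operatorname{Isom}_G(V_{\infty,[W]})\times\operatorname{Isom}_G(V_{2,[W]}).$$
This group defines the equivalence used in [BVV].

If $W\cong W^*$, then $W$ carries a nondegenerate invariant symmetric form $\beta$. Indeed, take a nonzero invariant form, and add its transpose if it is not symmetric. Taking adjoints defines an automorphism $e\mapsto\bar e$ of $E$ of order at most 2, independent of $\beta$. Call $W$ *unitary* if this automorphism is nontrivial.

**Theorem A.** *Let $K$ be any totally real Galois number field and $W$ a nontrivial simple projective $\mathbb F_2[G]$-module. Then $S_{[W]}$ is a $G$-stable Lagrangian of $V_{[W]}$. The $\Gamma_W$-orbits of $G$-stable Lagrangians $\Lambda\subset V_{[W]}$ are as follows.*

**(1)** *If $W\not\cong W^*$, there are exactly $(d+1)(d+2)(2d+3)/6$ orbits. They are classified by*
$$a=m_W(\Lambda\cap V_\infty),\qquad b=m_W(\Lambda\cap V_2),\qquad c=m_W(\Lambda)-a-b,$$
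*subject only to $a,b,c\ge0$, $a+c\le d$ and $b+c\le d$. In terms of Gaussian binomial coefficients, the orbit $(a,b,c)$ has size*
$$\binom da_q\binom{d-a}c_q\binom db_q\binom{d-b}c_q\,|\mathrm{GL}_c(q)|.$$
*The orbit of $S_{[W]}$ is given by*
$$a=\rho^+_{W^*}-\rho_{W^*},\qquad b=\rho^+_W-\rho_{W^*},\qquad c=d-a-(\rho^+_W-\rho_W).$$

**(2)** *If $W\cong W^*$, there are exactly $\lfloor d/2\rfloor+1$ orbits. They are classified by*
$$a=m_W(\Lambda\cap V_\infty)=m_W(\Lambda\cap V_2),\qquad 0\le a\le d/2.$$
*The orbit $a$ has size $N_a^2\,|\mathrm U_{d-2a}(\sqrt q)|$ if $W$ is unitary, and $N_a^2\,|\mathrm{Sp}_{d-2a}(q)|$ otherwise. Here $N_a$ counts the totally isotropic $a$-dimensional subspaces of a nondegenerate Hermitian, respectively alternating, space $\mathbb F_q^d$. The orbit of $S_{[W]}$ is given by $a=\rho_W^+-\rho_W$.*

When $|G|$ is odd, the trivial component of $V$ is $\mathbb F_2\perp\mathbb F_2$, whose only Lagrangian is the diagonal. Theorem A then classifies all of $S$. It also shows that the Galois modules $\operatorname{Cl}(K)/2$ and $\operatorname{Cl}^+(K)/2$ determine $S$ up to equivalence.

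The theorem of [BVV] is the case $d=1$. Their case A is (2), and their cases B, B′, C, C′, D are the triples $(1,1,0)$, $(0,0,0)$, $(1,0,0)$, $(0,1,0)$, $(0,0,1)$. Here are three further examples.

- For the nonabelian group of order 21 there are 30 orbits.
- For a nonabelian group of order 27 there are two orbits. On the faithful component their sizes are 648 and 243.
- For the two-dimensional module of $S_3$ the orbit sizes are 6 and 9. This agrees with the proportions $2/5$ and $3/5$ predicted in [DV] for totally real cubic fields.

For the second result, call $(x,y)\in\mathbb Z^2$ *admissible* if $x,y$ are coprime and of opposite parity, and
$$x\equiv4y\pmod{29},\qquad x\not\equiv8y\pmod{13}.$$
For example, $(4+754m,1)$ is admissible for every $m\in\mathbb Z$. Define
$$P=x^4-6x^2y^2+y^4,\quad Q=2xy(x^2-y^2),\quad A=\frac{4Q-P}{29},\quad B=\frac{7P+Q}{29},$$
$$f_{x,y}(Z)=AZ^3-BZ^2-(B+3A)Z-A.$$

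**Theorem B.** *For every admissible $(x,y)$, the polynomial $f_{x,y}$ defines a cyclic cubic field in which every unit of norm $1$ is totally positive. The number of distinct such fields of conductor at most $X$ is $\gg X^{1/4}$ as $X\to\infty$.*

These are Shanks's polynomials $Z^3-tZ^2-(t+3)Z-1$ at the rational values $t=B/A$. At integral $t$, by contrast, the field has units of all signatures [Wa]. Our proof constructs no units. It uses an auxiliary extension and Artin reciprocity to constrain all units at once.

I do not claim that every orbit in Theorem A is attained by a number field. Theorem B does not reach the conjectured order of magnitude $X$.

## 2. Proof of Theorem A

We use the exact sequence
$$0\to\mathcal O^\times/\mathcal O^{\times2}\to\operatorname{Sel}_2(K)\to\operatorname{Cl}(K)[2]\to0\tag{2.1}$$
and the $G$-equivariant Kummer dualities [BVV, §3.2]
$$\ker\varphi\cong(\operatorname{Cl}(K)/2)^*,\qquad \ker\varphi_2\cong(\operatorname{Cl}^+(K)/2)^*.\tag{2.2}$$
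The linear algebra combines the standard Morita reduction of invariant forms with the description of Lagrangians as graphs in [DV, Appendix A]. We first need two arithmetic lemmas, valid also for even $|G|$ and wild ramification at 2.

**Lemma 1.** *The modules $V_\infty$, $V_2$ and $\mathcal O^\times/\mathcal O^{\times2}$ have the same composition factors as $\mathbb F_2[G]$. A simple projective module $W$ occurs in each with multiplicity $d$.*

*Proof.* Clearly $V_\infty\cong\mathbb F_2[G]$. For a finitely generated $\mathbb Z[G]$-module $M$, the class $[M/2M]-[M[2]]$ in the Grothendieck group depends only on $M\otimes\mathbb Q$. This is the standard independence of the choice of lattice under reduction, together with $[M/2M]=[M[2]]$ for finite $M$.

For $M=\mathcal O^\times$ we have $M[2]=\mathbb F_2$ and $(M\otimes\mathbb Q)\oplus\mathbb Q\cong\mathbb Q[G]$. This proves the claim for units.

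For $M=(\mathcal O/4)^\times$ we have $M[2]=(1+2\mathcal O)/(1+4\mathcal O)\cong\mathcal O/2$. Hence $[V_2]=[\mathcal O/2]=[\mathbb F_2[G]]$ by the normal basis theorem.

Finally, $W$ is injective, so $m_W(\mathbb F_2[G])=\dim_E\operatorname{Hom}_G(\mathbb F_2[G],W)=d$. ∎

**Lemma 2.** *If $\tau\in G$ has order $2$, then $\langle z,\tau z\rangle=0$ for all $z\in V$.*

*Proof.* On $V_\infty$ the terms of $\sum_v z_vz_{\tau v}$ cancel in pairs, since $\tau$ acts freely on the real places.

For $V_2$, represent $z$ by an element of $K^\times$ prime to 2, and put $N=z\,\tau z\in K^\tau$. The identity $(z,z)_v=(z,-1)_v$ and the projection formula give
$$\prod_{v\mid2}(z,\tau z)_v=\prod_{v\mid2}(z,-N)_v=\prod_{u\mid2}(N,-N)_u=1,$$
where $u$ runs over places of $K^\tau$. ∎

An invariant pairing between $V_W$ and a module with no composition factor $W^*$ is zero. So $V_{[W]}$ is an orthogonal summand of $V$. The submodule $S$ splits accordingly, and $S_{[W]}$ is Lagrangian in $V_{[W]}$.

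For $j\in\{\infty,2\}$ put $U_j=\operatorname{Hom}_G(W,V_j)$. This is an $E$-space of dimension $d$, by Lemma 1. Submodules of $V_W$ correspond to $E$-subspaces of $U=U_\infty\oplus U_2$, and $\operatorname{Aut}_G(V_{j,W})=\mathrm{GL}(U_j)$.

For a subspace $\Sigma\subset U$, let $I_j=\Sigma\cap U_j$ and let $J_j$ be the projection of $\Sigma$ to $U_j$. By Goursat's lemma, giving $\Sigma$ is equivalent to giving
$$I_\infty\subset J_\infty\subset U_\infty,\qquad I_2\subset J_2\subset U_2,\qquad \alpha:J_\infty/I_\infty\xrightarrow{\sim}J_2/I_2.\tag{2.3}$$

### The case $W\not\cong W^*$

The spaces $V_{j,W}$ and $V_{j,W^*}$ are totally isotropic and dual to each other. A stable Lagrangian is therefore the sum of an arbitrary submodule of $V_W$ and its annihilator in $V_{W^*}$. Also $\Gamma_W=\mathrm{GL}(U_\infty)\times\mathrm{GL}(U_2)$.

The orbits on the data (2.3) are classified by $a=\dim I_\infty$, $b=\dim I_2$ and $c=\dim J_j/I_j$. Counting flags and isomorphisms gives the stated orbit sizes. The number of orbits is
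$$\sum_{c=0}^d(d-c+1)^2=\frac{(d+1)(d+2)(2d+3)}6.$$

Now take $\Lambda=S_{[W]}$. Since $S\cap V_\infty\cong\ker\varphi_2/\ker\varphi$, (2.2) gives $a=\rho^+_{W^*}-\rho_{W^*}$. The module $S\cap V_{\infty,W^*}$ is the annihilator of the projection of $S_W$ to $V_{\infty,W}$. The same argument therefore gives
$$d-a-c=\rho_W^+-\rho_W.$$
Finally, (2.1), (2.2) and Lemma 1 give
$$a+b+c=m_W(S)=d+\rho_W-\rho_{W^*}.$$
These equations prove (1).

### The case $W\cong W^*$

Every invariant bilinear form on $W$ is $\beta(e\,\cdot,\cdot)$ for a unique $e\in E$. So we may define $h:U\times U\to E$ by
$$\langle ux,u'y\rangle=\beta(h(u,u')x,y)\qquad(x,y\in W).$$
The form $h$ is nondegenerate and linear in its first variable, and $h(u',u)=\overline{h(u,u')}$. We have $U=U_\infty\perp U_2$. Stable Lagrangians of $V_W$ correspond to Lagrangians of $U$, and $\Gamma_W=\operatorname{Isom}(U_\infty)\times\operatorname{Isom}(U_2)$. If $W$ is unitary, $h$ is Hermitian.

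**Claim.** *If $W$ is not unitary, $h$ is alternating.*

The use of involutions here is in the spirit of Gow and Willems [GW]. Write $\beta=\operatorname{Tr}_{E/\mathbb F_2}\circ\beta_E$, with $\beta_E$ symmetric and $E$-bilinear. Choose $x,y\in W$ with $\beta_E(x,y)=1$, and $e\in E$ of trace 1. The $E$-linear map $t(z)=e\beta_E(z,y)y$ is self-adjoint, and $\beta(x,tx)=1$.

Since $W$ is simple and projective,
$$\mathbb F_2[G]=\operatorname{End}_E(W)\times\operatorname{Ann}(W).$$
The anti-involution $g\mapsto g^{-1}$ preserves both factors and induces the adjoint on the first. It therefore fixes $(t,0)$. So $(t,0)$ is a sum of elements $g+g^{-1}$ and of elements $\tau\in G$ with $\tau^2=1$. As $\beta(x,(g+g^{-1})x)=0$, some such $\tau$ satisfies $\beta(x,\tau x)=1$.

On the other hand, $\langle z,\tau z\rangle=0$ for all $z\in V_W$. For $\tau\ne1$ this is Lemma 2. For $\tau=1$, the map $z\mapsto\langle z,z\rangle$ is a $G$-homomorphism $V_W\to\mathbb F_2$, which vanishes because $W$ is nontrivial.

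Suppose $h(u,u)\ne0$. Every element of $E$ is a square, so we may rescale $u$ to get $h(u,u)=1$. Then
$$0=\langle ux,\tau ux\rangle=\beta(x,\tau x)=1,$$
a contradiction. This proves the claim.

Thus $U_\infty$ and $U_2$ are both Hermitian or both alternating. Over a finite field, nondegenerate spaces of either kind are determined by their dimension $d$ and have Witt index $\lfloor d/2\rfloor$.

A subspace $\Sigma$ is Lagrangian exactly when, in (2.3), $J_j=I_j^\perp$ and $\alpha$ is an isometry. No sign appears because the characteristic is 2. In particular $I_\infty$ and $I_2$ are totally isotropic of the same dimension $a$, and every $a\le d/2$ occurs.

By Witt's extension theorem, $\operatorname{Isom}(U_j)$ is transitive on the choices of $I_j$. The stabilizer of $I_j$ surjects onto $\operatorname{Isom}(I_j^\perp/I_j)$. Hence each $a$ gives exactly one orbit, and counting the triples $(I_\infty,I_2,\alpha)$ gives its size. The value of $a$ for $S_{[W]}$ follows from (2.2) as before. This proves Theorem A. ∎

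## 3. A criterion for total positivity of units

Forcing a polynomial value to be a perfect power is a classical way to construct class groups; see Uchida [U] for cyclic cubic fields. Here we use a fourth power in $\mathbb Z[i]$ to construct an extension that is ramified only at 2.

**Proposition 3.** *Let $\ell$ be an odd prime modulo which $2$ is a primitive root. Let $f\in\mathbb Z[Z]$ have degree $\ell$, and let $\theta$ be a root. Assume that:*

1. *the reduction of $f$ modulo $2$ is irreducible of degree $\ell$;*
2. *$K=\mathbb Q(\theta)$ is Galois over $\mathbb Q$;*
3. *$f(2i)=w^4$ for some $w\in\mathbb Z[i]$ coprime to $f'(2i)$.*

*Then every unit of $K$ of norm $1$ is totally positive.*

*Proof.* **Step 1: an abelian extension.** Choose $\eta$ and $\gamma$ with
$$\eta^2-\theta\eta-1=0,\qquad \gamma^2=\eta^2+1=\theta\eta+2.$$
Put $L=K(\gamma)$ and $D=\theta^2+4=(\eta+\eta^{-1})^2$. Then $\eta\in L$, $K(\eta)=K(\sqrt D)$, and $\gamma^4=\eta^2D$.

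The roots of $Z^4-DZ^2+D$ are $\pm\gamma$ and $\pm\gamma/\eta$. So $L/K$ is Galois of degree at most 4, hence abelian. The field $K$ is totally real, and the defining equations show that $L$ is totally real too.

**Step 2: $L/K$ is unramified at odd primes.** Let $v$ be a valuation of $\overline{\mathbb Q}$ above an odd prime, normalized by $v(K^\times)=\mathbb Z$. We obtain $L$ by adjoining square roots of $D$ and then of $\gamma^2$. It therefore suffices to show that $v(D)$ and
$$v(\gamma^2)=v(\eta)+\tfrac12v(D)$$
are even integers.

If $v(\theta)<0$, then $v(D)=2v(\theta)$ and $v(\eta)=\pm v(\theta)$, so both are even.

If $v(\theta)\ge0$, then $v(\eta)=0$, and we show that $v(D)\in4\mathbb Z$. Suppose $v(\theta-2i)>0$. Taylor's formula gives
$$0=f(2i)+(\theta-2i)\bigl(f'(2i)+(\theta-2i)r\bigr),\qquad v(r)\ge0.$$
Thus $v(w)>0$. By (3) we get $v(f'(2i))=0$, and so $v(\theta-2i)=4v(w)$. Moreover $v(w)\in v(\mathbb Q^\times)\subset\mathbb Z$, because $\mathbb Q(i)$ is unramified at odd primes.

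Hence $v(\theta-2i)\in4\mathbb Z$, whether or not it is positive. The complex conjugate of (3) gives $v(\theta+2i)\in4\mathbb Z$ in the same way. Therefore $v(D)\in4\mathbb Z$.

**Step 3: the prime 2.** By (1), the prime 2 is inert in $K$, and $\theta$ is a 2-adic unit generating the residue field $\mathbb F_{2^\ell}$. Let $M$ be the maximal unramified extension of the completion $K_2$, and put
$$\lambda=1+2/\theta.$$
The polynomial $Z^2-\theta Z-1$ is separable modulo 2, so $\eta\in M$. The element $(\eta+1)^2=\gamma^2+2\eta$ is congruent to the unit $\theta\eta$ modulo 2. Hence
$$(\eta+1)^2\lambda\equiv\gamma^2+2\eta+2\eta\equiv\gamma^2\pmod4.$$
Units of $M$ congruent to 1 modulo 4 are squares, so $M(\gamma)=M(\sqrt\lambda)$.

Let $\varepsilon\in\mathcal O^\times$. By Steps 1 and 2, its local Artin symbols for $L/K$ are trivial at all real places and all odd primes. By Artin reciprocity, its symbol at 2 is trivial as well. The image of $\varepsilon$ in $\operatorname{Gal}(K_2^{\rm ab}/K_2)$ therefore fixes $\gamma$. It also fixes $M$, since $\varepsilon$ is a unit. So it fixes $\sqrt\lambda$, which means
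$$(\varepsilon,\lambda)_2=1\qquad\text{for every }\varepsilon\in\mathcal O^\times.\tag{3.1}$$

**Step 4: from 2 to the real places.** Since 2 is a primitive root modulo $\ell$, we have $V_2\cong\mathbb F_2[G]=\mathbb F_2\oplus W$, where $W$ is simple and self-dual with $d=1$.

As 2 is inert, $z\mapsto1+2z$ is a $G$-isomorphism $\mathbb F_{2^\ell}\to V_2$. The class of $\lambda$ corresponds to $1/\theta\notin\mathbb F_2$, so it is not fixed by $G$. By (3.1), the orthogonal complement of $\varphi_2(\mathcal O^\times)$ is a submodule containing this class. It therefore contains $V_{2,W}$.

Let $\varepsilon$ be a unit of norm 1. Then $\sum_{g\in G}g$ kills $\varphi(\varepsilon)$, so $\varphi(\varepsilon)\in V_W$. The form on $V_{2,W}$ is nondegenerate, so $\varphi_2(\varepsilon)=0$. Thus $\varphi(\varepsilon)\in S\cap V_{\infty,W}$. This space is zero by Theorem A(2) with $d=1$, which is case A of [BVV]. Hence $\varepsilon$ is totally positive. ∎

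## 4. The family

We prove the first assertion of Theorem B. Put
$$g(Z)=Z^3-3Z-1,\qquad k(Z)=Z^2+Z,\qquad F=B^2+3AB+9A^2.$$
Then $f=f_{x,y}=Ag-Bk$ has discriminant $F^2$. Direct expansion gives
$$g'k-gk'=(Z^2+Z+1)^2,\qquad g^2+3gk+9k^2=(Z^2+Z+1)^3.\tag{4.1}$$
Since $g(2i)=-1-14i$ and $k(2i)=-4+2i$, we have
$$f(2i)=(4B-A)-2i(7A+B)=P-2iQ=w^4,\qquad w=x-iy.\tag{4.2}$$

Let $(x,y)$ be admissible. From $x\equiv4y\pmod{29}$ we get
$$4Q-P\equiv319y^4\equiv0,\qquad 7P+Q\equiv1247y^4\equiv0\pmod{29}.$$
So $A,B\in\mathbb Z$. Since $P$ is odd and $Q$ is even, $A$ and $B$ are odd. Hence $f\equiv Z^3+Z^2+1\pmod2$, which is irreducible. The discriminant is a square, so $f$ defines a cyclic cubic field.

No prime dividing $2xy(x^2-y^2)$ divides $P=(x^2-y^2)^2-4x^2y^2$. Thus $\gcd(P,Q)=1$, and (4.2) gives $\gcd(A,B)=1$. By (4.1),
$$f'k-fk'=A(Z^2+Z+1)^2,\qquad f'g-fg'=B(Z^2+Z+1)^2.$$
A common prime factor of $f(2i)$ and $f'(2i)$ must therefore divide
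$$\pi=(2i)^2+2i+1=-3+2i,$$
a prime of norm 13. But $i\equiv8\pmod\pi$, so $w\equiv x-8y\not\equiv0\pmod\pi$. Proposition 3 now applies with $\ell=3$. ∎

For example, $(x,y)=(4,1)$ gives $f=11Z^3-43Z^2-76Z-11$, with $f(2i)=161-240i=(4-i)^4$. Here $F=4357$, which is prime.

## 5. Counting the fields

We use the following special case of a theorem of Stewart and Xiao [SX, Theorem 1.1, with $k=3$ and degree 8].

> Let $\Phi$ be an integral binary form of degree 8 with nonzero discriminant. Suppose that no cube of a prime divides all its values. Then the number of cubefree integers of absolute value at most $X$ represented by $\Phi$ is asymptotic to $CX^{1/4}$, for some $C>0$.

Substitute $x=4y+29u$. Then $A$ and $B$ become integral quartic forms in $(u,y)$, and $F$ becomes an integral octic form $\Phi(u,y)$.

**The hypotheses hold.** Since $\Phi(0,1)=4357$, there is no fixed cube divisor. Let $\omega$ be a primitive cube root of unity, so that
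$$\Phi=(B-3\omega A)(B-3\bar\omega A).$$
The two factors are nonproportional linear combinations of $w^4$ and $\bar w^4$, where $\bar w=x+iy$. Neither is a multiple of $w^4$ or of $\bar w^4$, by (4.2) and because $\omega\notin\mathbb Q(i)$. So $\Phi$ vanishes at eight distinct values of $w/\bar w$, and its discriminant is nonzero.

The form $\Phi$ is also positive definite. Indeed, at a real point $F=0$ forces $A=B=0$, and hence $w=0$.

**Lemma 4.** *Suppose $n=\Phi(u,y)$ is cubefree. Then $(x,y)$ is admissible. The conductor of the associated field $K$ divides $n$, and a prime $p\ne3$ ramifies in $K$ if and only if $p\mid n$.*

*Proof.* If a prime $p$ divides $x$ and $y$, then $p^3$ divides $A$ and $B$. If $x$ and $y$ are both odd, then 4 divides $P$ and $Q$, hence $A$ and $B$. In either case $n$ is not cubefree.

If $x\equiv8y\pmod{13}$, then $\pi\mid w$. By (4.2), $Ag(2i)\equiv Bk(2i)\pmod{\pi^4}$, and so (4.1) gives
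$$k(2i)^2\,n\equiv A^2\pi^3\pmod{\pi^4}.$$
Since $k(2i)$ has norm 20, we get $\pi^3\mid n$ and hence $13^3\mid n$, a contradiction. So $(x,y)$ is admissible.

The discriminant of $K$ is the square of its conductor. It divides the discriminant $n^2$ of the cubic order attached to $f$. Hence the conductor divides $n$.

Conversely, let $p\ne3$ divide $n$. If $f(\theta)=0$, then $3A\theta-B$ is a root of
$$Y^3-3nY-(2B+3A)n.$$
Since $4n=(2B+3A)^2+27A^2$ and $\gcd(A,B)=1$, we have $p\nmid2B+3A$. By the Newton polygon, the roots have $p$-adic valuation $v_p(n)/3\in\{1/3,2/3\}$. Thus $p$ ramifies. ∎

**End of the proof of Theorem B.** Put $T=X^{1/8}$. The form $\Phi$ represents $(C+o(1))T^2$ cubefree integers $n\le X$. Each equals $\Phi(u,y)$ with $u,y$ coprime and, by definiteness, $|u|,|y|\ll T$.

Let $p_0\ge3$ be an integer exceeding all primes that divide the discriminant of $\Phi$. For $p>p_0$, Hensel's lemma shows that $\Phi$ has at most eight zeros in $\mathbb P^1(\mathbb Z/p^2)$. So $p^2\mid\Phi(u,y)$ for only $O(T^2/p^2+T)$ of our pairs. Summing over primes $p_0<p\le T$ gives
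$$O\bigl(T^2/p_0+T^2/\log T\bigr),$$
with an implied constant independent of $p_0$.

Fix $p_0$ sufficiently large. For large $X$, at least $CT^2/2$ of our integers $n$ are then not divisible by $p^2$ for any prime $p_0<p\le T$. For each such $n$, choose a representation by $\Phi$. By Lemma 4 and §4, it gives a cyclic cubic field of conductor at most $X$ whose units of norm 1 are totally positive.

By Lemma 4, this field determines the prime divisors of $n$ other than 3. Those in $(p_0,T]$ occur with exponent 1. At most seven prime divisors exceed $T$, because $n\le T^8$. All exponents are at most 2. Hence each field arises from at most $3\cdot2^{p_0+7}$ values of $n$.

There are therefore $\gg T^2=X^{1/4}$ distinct fields. ∎
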